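\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\begin{document}
\title{MAXWELL FIELDS WITH INVARIANT ENERGY--MOMENTUM TENSOR IN ALL PETROV SPACES, AND THE NULL PETROV SPACES OF ELECTROVACUUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Keywords: groups of motions, homogeneous spaces, Maxwell equations, Einstein--Maxwell equations, duality rotations.

\section{INTRODUCTION}

When a three-parameter group of motions acts simply transitively on hypersurfaces of a space-time, the equations for invariant fields become ordinary differential equations, and one may ask for all their solutions. The metrics with this symmetry were listed by Petrov \cite{Pet}. We call them Petrov spaces, non-null or null according to the character of the orbits.

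For the Maxwell vacuum equations the question was taken up by V.~V.~Obukhov. He treated the non-null spaces in \cite{O1}, where about forty families of metrics and fields are obtained group by group. In \cite{O2,O3} he treated the null spaces whose Killing fields have a special form in semi-geodesic coordinates. In all three papers the electromagnetic \emph{potential} is required to be invariant.

The declared aim of this work is a classification of electrovacuum spaces, and for that aim the requirement is too strong. The Einstein equations force only the \emph{energy--momentum tensor} to be invariant. The field may have no invariant potential, and the motions may change it by duality rotations. The second possibility is well known \cite{RT,MW,Hen}, and it occurs in exact solutions (see \cite{St}, \S 11.1).

Less is known about the Einstein--Maxwell equations in Petrov spaces. The non-null spaces with an Abelian group are studied in \cite{O4}. For null orbits and zero cosmological constant one is led to plane waves (see \cite{LR,Kr}, \S 24.2 of \cite{St}, and the account in \cite{O3}). In \cite{O2,O3} the electrovacuum classification for null spaces is posed as a further stage of the programme.

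The present paper does two things. First, it finds all solutions of the Maxwell vacuum equations with invariant energy--momentum tensor, for all Bianchi types and for orbits of any causal character. The solutions contain no quadratures, and they include those of \cite{O1,O2,O3} as special cases. Second, it completes the electrovacuum classification for null orbits, with an arbitrary cosmological constant and with no symmetry assumption on the field.

Several of the tools are classical. The view of Maxwell's equations as two closed forms tied by an algebraic relation goes back to Bateman \cite{Ba}. The recovery of a conformal metric from its self-dual forms is due to Urbantke \cite{Ur} (see also \cite{Ha,OH}). The equations on the space of null generators in Section 5 are those of extremal horizons (see \cite{KL,LS}). We derive the versions that we need.

\section{PETROV SPACES}

All objects are smooth and all statements are local. The signature is $(-,+,+,+)$. A Petrov space $V_4(N)$ has the form $I\times G$, where $u\in I$ labels the orbits and the group $G=G_3(N)$ of Bianchi type $N$ acts by left translations. The orbits may be spacelike, timelike or null, and their character may change with $u$.

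The canonical frame consists of the left-invariant forms $\theta^a$, $a=1,2,3$. A tensor is invariant exactly when its components in the coframe $(du,\theta^a)$ depend on $u$ alone. A form on $G$ is called \emph{constant} if its components in the frame $\theta^a$ are constant. We put
$$
\Sigma_a=\tfrac12\varepsilon_{abc}\,\theta^b\wedge\theta^c,\qquad \theta^{123}=\theta^1\wedge\theta^2\wedge\theta^3,\qquad \mathrm{vol}=du\wedge\theta^{123}.
$$
A dot denotes $d/du$, and $d_G$ is the exterior derivative along the orbits. The admissible transformations are the changes of the parameter $u$, the maps $(u,x)\mapsto(u,x\gamma(u))$ with $\gamma(u)\in G$, and constant changes of the frame.

We use the following normal forms. The last column is needed in Section 4.
\begin{equation}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
$N$ & structure equations & $2Q_0(z)$\\
\hline
$I$ & $d\theta^a=0$ & $0$\\
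\hline
$II,III,IV,$ & $d\theta^1=-\Delta\,\theta^3\wedge\theta^2,\quad d\theta^3=0,$ & $|z_2|^2+\Delta|z_1|^2$\\
$VI,VII$ & $d\theta^2=\theta^3\wedge(\theta^1+\tau\theta^2)$ & \\
\hline
$V$ & $d\theta^p=\frac12\theta^3\wedge\theta^p\ (p=1,2),\ d\theta^3=0$ & $\RE(z_1\bar z_2)$\\
\hline
$VIII$ & $d\theta^1=\Sigma_1,\ d\theta^2=\Sigma_2,\ d\theta^3=-\Sigma_3$ & $|z_1|^2+|z_2|^2-|z_3|^2$\\
\hline
$IX$ & $d\theta^a=\Sigma_a$ & $|z_1|^2+|z_2|^2+|z_3|^2$\\
\hline
\end{tabular}
\end{equation}
Here $\tau=0$ for the unimodular groups $I$, $II$, $VI_0$, $VII_0$, $VIII$, $IX$, and $\tau=1$ for the others. In the second row, $\Delta=0,-1,1$ for $II$, $VI_0$, $VII_0$. For $\tau=1$ we have $\Delta=0$ for $III$, $\Delta=\frac14$ for $IV$, $0\ne\Delta<\frac14$ for $VI_h$, and $\Delta>\frac14$ for $VII_h$. In all cases every constant 2-form $B$ satisfies
\begin{equation}\label{dB}
dB=\tau\,\theta^3\wedge B .
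\end{equation}
The closed constant real forms $\chi=\chi_a\theta^a$ are as follows. For type $I$ they are arbitrary. For $II$ and $III$, $\chi_2=0$. For $IV$--$VII$, $\chi_1=\chi_2=0$. For $VIII$ and $IX$, $\chi=0$.

The results of the paper are these.

\medskip\noindent
1. All pairs (invariant Lorentz metric, Maxwell field with invariant energy--momentum tensor) are found. The problem is reduced to a single real equation, common to all groups, which is solved explicitly (Sections 3 and 4).

\medskip\noindent
2. An electrovacuum space whose orbits are null hypersurfaces is shown to be a plane wave if $\Lambda=0$, anti-de Sitter space if $\Lambda<0$, and the product $\mathbb R^{1,1}\times S^2$ if $\Lambda>0$. The Bianchi types that occur are determined (Section 5).

\medskip\noindent
These results are stated in full as Theorems 1 and 2 in Section 6.

\section{MAXWELL VACUUM EQUATIONS IN THE CANONICAL FRAME}

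Put $\F=F-i*F$. The Maxwell vacuum equations and the energy--momentum tensor are
\begin{equation}\label{max}
d\F=0,\quad *\F=i\F,\qquad T_{ij}=\F_{ir}\bar\F_j{}^r=2F_{ir}F_j{}^r-\tfrac12g_{ij}F_{rs}F^{rs}.
\end{equation}
Forms with $*\F=i\F$ are called self-dual. We use two standard algebraic facts \cite{St}. Two self-dual forms have the same $T$ exactly when they differ by a phase factor. A non-zero self-dual form with $\F\wedge\F=0$ (a null field) equals $\lambda\wedge\mu$, where $\lambda$ is real and $\lambda,\mu,\bar\mu$ are independent. In that case the real covectors $\beta$ with $\beta\wedge\F=0$ are the multiples of $\lambda$. If $\F\wedge\F\neq0$, then $\beta\wedge\F=0$ implies $\beta=0$.

The method is to solve $d\F=0$ first, since this equation does not contain the metric, and then to find all metrics for which $\F$ is self-dual.

\head{LEMMA 1.} \emph{Let $\F$ be a nowhere vanishing solution of \eqref{max} in a Petrov space, with invariant $T$. Near each orbit of an open dense set, after an admissible transformation, $\F=e^{i\varphi}\F_0$, where $\varphi$ is a real function on $G$ and $\F_0$ is an invariant form of one of two kinds.}

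\medskip\noindent
\emph{Option {\bf A}. The form $d\varphi=\chi$ is constant and, with $d_\chi=d_G+i\chi\wedge$,}
\begin{equation}\label{A}
\F_0=du\wedge\dot z+d_\chi z+b_0,\qquad z=z_a(u)\theta^a,\qquad (\tau\theta^3+i\chi)\wedge b_0=0 .
\end{equation}
\emph{Here $z_a$ are complex functions and $b_0=b_0^a\Sigma_a$ is a constant complex form.}

\medskip\noindent
\emph{Option {\bf B}. There are constant real 1-forms $\vartheta\ne0$, $\alpha$, $\sigma$ with $d\vartheta=\alpha\wedge\vartheta$ and $d\sigma\wedge\vartheta=0$, such that $(d\varphi-\sigma)\wedge\vartheta=0$ and}
\begin{equation}\label{B}
\F_0=\vartheta\wedge(\dot Z\,du+Zc+m_0),\qquad c=\alpha+i\sigma,\qquad (dm_0+c\wedge m_0)\wedge\vartheta=0 .
\end{equation}
\emph{Here $Z(u)$ is a complex function and $m_0$ is a constant complex 1-form.}

\medskip\noindent
\emph{Conversely, all these forms $e^{i\varphi}\F_0$ are closed. Option {\bf A} holds near every orbit on which $\F\wedge\F\ne0$.}

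\head{Proof.} Let $\F_0$ be the invariant form equal to $\F$ on the curve $I\times\{1\}$. It is self-dual and has the same $T$, so $\F=e^{i\varphi}\F_0$ with $\varphi$ real. For a generator $X$ of $G$, the form $L_X\F=i(X\varphi)\F$ is closed. Hence
\begin{equation}\label{Xphi}
d(X\varphi)\wedge\F=0 .
\end{equation}
An open dense subset of $I$ is covered by intervals of the following three kinds. For a null field we write $\F_0=\lambda\wedge\mu$ with invariant $\lambda,\mu$.

\medskip\noindent
1. \emph{The field is non-null, or it is null with $\lambda\wedge d\lambda\neq0$.} In the first case \eqref{Xphi} gives $d(X\varphi)=0$. In the second it gives $d(X\varphi)=h\lambda$, whence $h\,\lambda\wedge d\lambda=0$, and again $d(X\varphi)=0$. So $d\varphi$ is invariant. Being closed, it is the sum of a closed constant form $\chi$ and the differential of a function of $u$. We absorb this function in $\F_0$.

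Write $\F_0=du\wedge e+b$ with $e=e_a(u)\theta^a$ and $b=b^a(u)\Sigma_a$. Then $d\F=0$ means $\dot b=d_\chi e$ and $d_\chi b=0$. Put $e=\dot z$. Since $d_\chi^2=0$, these equations together with \eqref{dB} are equivalent to \eqref{A}.

\medskip\noindent
2. \emph{The field is null and $\lambda\wedge du\equiv0$.} We may take $\lambda=du$ and $\mu=\rho^1+i\rho^2$, with independent real forms $\rho^p=\rho^p_a(u)\theta^a$. The equation $d_G\mu+i\,d_G\varphi\wedge\mu=0$ determines the real form $d_G\varphi$ uniquely. So $d_G\varphi=\chi(u)$ is a closed constant form for each $u$, and
$$
d_G\rho^1=\chi\wedge\rho^2,\qquad d_G\rho^2=-\chi\wedge\rho^1 .
$$
If $\chi=c_1\rho^1+c_2\rho^2$, then $0=d_G\chi=(c_1^2+c_2^2)\rho^1\wedge\rho^2$, so $\chi=0$. If $\chi\ne0$, then $\rho^1,\rho^2,\chi$ are therefore a basis, and the Killing form of the Lie algebra is $-2\chi\otimes\chi$. Thus $\chi(u)$ takes at most three values and is constant by continuity. We obtain Option {\bf A} as before.

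\medskip\noindent
3. \emph{The field is null, $\lambda\wedge d\lambda\equiv0$ and $\lambda\wedge du\ne0$.} By an admissible transformation, put the curve $I\times\{1\}$ inside one leaf of the invariant foliation $\lambda=0$. A generator tangent to this leaf at one point is tangent to it everywhere. Hence $\lambda$ is proportional to a constant form $\vartheta$, and we take $\lambda=\vartheta$. Integrability gives $d\vartheta=\alpha\wedge\vartheta$, and then $d\alpha\wedge\vartheta=0$. The equation $d\F=0$ reads
\begin{equation}\label{leaf}
\vartheta\wedge\big(d\mu+(\alpha+i\,d\varphi)\wedge\mu\big)=0 .
\end{equation}
It determines $d\varphi$ modulo $\vartheta$, so $d\varphi\equiv\sigma_0(u)du+\sigma_a(u)\theta^a$ modulo $\vartheta$. From $d^2\varphi=0$ we find that $\sigma=\sigma_a\theta^a$ is constant modulo $\vartheta$ and that $d\sigma\wedge\vartheta=0$. We absorb $\int\sigma_0du$ in $\mu$.

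Write $\mu=\dot Z\,du+m_a(u)\theta^a$. The terms of \eqref{leaf} containing $du$ give $m_a\theta^a\equiv Zc+m_0$ modulo $\vartheta$. The other terms give the condition on $m_0$ in \eqref{B}.

\medskip
The same computations prove the converse. \hfill$\square$

\medskip
We now find the metrics. The form $du\wedge e_a\theta^a+b^a\Sigma_a$ is identified with the pair of columns $(e,b)$, and $e\cdot b=e_ab^a$. For a unitary $3\times3$ matrix $U$ put
\begin{equation}\label{urb}
\begin{gathered}
S_j=(1-U)_{aj}\,du\wedge\theta^a+(1+U)_{aj}\,\Sigma_a,\\
\mathcal G_U(X,Y)\,\mathrm{vol}=\varepsilon^{jrs}\,\iota_XS_j\wedge\iota_YS_r\wedge S_s\qquad(j,r,s=1,2,3).
\end{gathered}
\end{equation}
The second line is Urbantke's formula \cite{Ur}. Its components are cubic polynomials in the entries of $U$.

\head{LEMMA 2.} \emph{The following holds at each point.}

\emph{(a) If $\det(1-U^TU)\ne0$, then $\mathcal G_U$ is a non-zero complex multiple of a Lorentz metric. For one orientation the $S_j$ span its self-dual forms. Every oriented Lorentzian conformal class arises from exactly one such $U$. The orbit is null if and only if $\det(1+U)=0$.}

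\emph{(b) A form $\F_0=(e,b)\neq 0$ is self-dual for some Lorentz metric if and only if}
\begin{equation}\label{cond}
\RE(e\cdot\bar b)=0\quad\text{\emph{and}}\quad \RE\F_0,\ \IM\F_0\ \text{\emph{are linearly independent}}.
\end{equation}
\emph{Let $V_\pm$ be unitary matrices with first columns $(b\pm e)/|b\pm e|$. Then all such metrics are given by}
\begin{equation}\label{U}
g=\Omega\,\mathcal G_U,\qquad U=V_-\begin{pmatrix}1&0\\0&U'\end{pmatrix}V_+^{-1},\qquad U'\in U(2),\quad \det(1-U^TU)\ne0,
\end{equation}
\emph{where $\Omega$ is any factor making $g$ real of signature $(-,+,+,+)$. The last inequality holds on an open dense subset of $U(2)$.}

\head{Proof.} (a) We have $(e,b)\wedge(e',b')=(e\cdot b'+b\cdot e')\,\mathrm{vol}$. The self-dual space $W$ of a Lorentz metric is three-dimensional and satisfies
\begin{equation}\label{W}
W\wedge\bar W=0,\qquad W\cap\bar W=0 .
\end{equation}
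Since $4\RE(e\cdot\bar b)=|b+e|^2-|b-e|^2$, the first condition says that $W$ is the graph $b-e=U(b+e)$ of a unitary matrix. This graph is the span of the $S_j$. As $\bar W$ is then the annihilator of $W$, the second condition says that the wedge product is non-degenerate on $W$. Its matrix is $S_j\wedge S_r=2(1-U^TU)_{jr}\mathrm{vol}$.

Conversely, let $W$ satisfy \eqref{W}. Suppose first that no non-zero element of $W$ is divisible by $du$. Then $W$ is a graph $e=i\mathsf Nb$, and \eqref{W} says that
$$
\mathsf Nb=nb+i\,\nu\times b,\qquad n=n^T\ \text{real},\quad \det n\ne0,\quad \nu\ \text{real}.
$$
Consider the tensor
\begin{equation}\label{gN}
n_{ab}(\theta^a+\nu^adu)(\theta^b+\nu^bdu)-\det n\;du^2 .
\end{equation}
Its determinant is $-(\det n)^2$, so up to sign it is a Lorentz metric. For $\nu=0$, diagonalizing $n$ shows that its Hodge operator is $(e,b)\mapsto\pm(-nb,n^{-1}e)$. With the upper sign the self-dual forms are $e=inb$. The substitution $\theta^a\to\theta^a+\nu^adu$ adds $b\times\nu$ to $e$. Hence $W$ is the self-dual space of \eqref{gN}.

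In general, the decomposable elements of $W$ form a smooth conic in the projective plane of $W$. By \eqref{W}, each of them is divisible by exactly one real covector up to scale. These covectors form a smooth image of a 2-sphere, which cannot fill $\mathbb{RP}^3$. So the preceding argument applies with some other real covector in place of $du$.

A change of basis in $W$ multiplies the tensor \eqref{urb} by a determinant. The proper Lorentz group acts on $W$ with determinant 1, so this tensor is Lorentz invariant and hence proportional to the metric. It is not zero: for $n=1$, $\nu=0$ and the basis $i\,du\wedge\theta^j+\Sigma_j$, its value on $X=Y=\partial_u$ is $-6i$. Finally, $du$ is null exactly when it divides a non-zero self-dual form, that is, when $\det(1+U)=0$.

(b) Necessity follows from \eqref{W}. Assume \eqref{cond}. Multiply $\F_0$ by a phase so that $\F_0\wedge\F_0$ is imaginary. Since $\F_0\wedge\bar\F_0=0$, the real and imaginary parts are then both decomposable. So in a suitable real coframe
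$$
\F_0=\sigma^0\wedge\sigma^1-i\sigma^2\wedge\sigma^3\qquad\text{or}\qquad \F_0=(\sigma^0+\sigma^1)\wedge(\sigma^2+i\sigma^3).
$$
In either case $\F_0$ is self-dual, for one orientation, for the Lorentz metric in which this coframe is orthonormal and $\sigma^0$ is timelike.

By (a), all suitable metrics correspond to the solutions of $U(b+e)=b-e$, and these are listed in \eqref{U}. The function $\det(1-U^TU)$ is real-analytic on the connected group $U(2)$, and we have just seen that it is not identically zero. \hfill$\square$

\medskip
For non-null orbits one can use \eqref{gN} in place of \eqref{U}. The Hermitian matrix $\mathsf N$ is then the general solution of $\mathsf Nb=h$, where $h=-ie$:
\begin{equation}\label{N}
\mathsf N=\frac{hb^\dagger+bh^\dagger}{|b|^2}-\frac{(b^\dagger h)\,bb^\dagger}{|b|^4}+\Pi M\Pi,\qquad \Pi=1-\frac{bb^\dagger}{|b|^2}.
\end{equation}
Here $M(u)$ is an arbitrary Hermitian matrix, subject only to $\det\RE\mathsf N\ne0$. The orbits are spacelike exactly when $\RE\mathsf N$ is definite.

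\section{SOLUTIONS OF MAXWELL EQUATIONS FOR THE GROUPS $G_3(I)$--$G_3(IX)$}

In Option {\bf B} the equation $\RE(e\cdot\bar b)=0$ holds identically, because $\F_0\wedge\bar\F_0=0$. It remains to solve this equation in Option {\bf A}. With $Q_0$ from table \eqref{tab}, put
\begin{equation}\label{Q}
Q(z)=Q_0(z)+\chi_1\IM(\bar z_2z_3)+\chi_2\IM(\bar z_3z_1)+\chi_3\IM(\bar z_1z_2)+\RE(z_a\bar b_0^a).
\end{equation}

\head{LEMMA 3.} \emph{For the form \eqref{A}, the equation $\RE(e\cdot\bar b)=0$ is equivalent to}
\begin{equation}\label{main}
\frac{d}{du}Q(z)=\tau\,\RE(z_2\dot{\bar z}_1).
\end{equation}

\head{Proof.} Substitution of the structure equations shows that
$$
Q\,\theta^{123}=\RE\big(\tfrac12\,z\wedge\overline{d_\chi z}+z\wedge\bar b_0\big)+\tfrac\tau2\RE(z_1\bar z_2)\,\theta^{123}.
$$
By the Leibniz rule and \eqref{dB},
$$
d_\chi z\wedge\dot{\bar z}-z\wedge\overline{d_\chi\dot z}=d_G(z\wedge\dot{\bar z})=\tau(z_1\dot{\bar z}_2-z_2\dot{\bar z}_1)\,\theta^{123}.
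$$
Differentiate the first formula and use the second. Since $e=\dot z$ and $b=d_\chi z+b_0$, we get
$$
\dot Q=\RE(e\cdot\bar b)-\tfrac\tau2\RE(z_1\dot{\bar z}_2-z_2\dot{\bar z}_1)+\tfrac\tau2\RE(\dot z_1\bar z_2+z_1\dot{\bar z}_2)=\RE(e\cdot\bar b)+\tau\RE(z_2\dot{\bar z}_1).\qquad\square
$$

In each subsection below, the intervals on which one of the listed variants holds cover an open dense set.

\head{4.1 \quad GROUPS $G_3(I)$, $G_3(II)$, $G_3(VI_0)$, $G_3(VII_0)$, $G_3(VIII)$, $G_3(IX)$}

\medskip\noindent
Here $\tau=0$. The solutions are the arbitrary curves $z(u)$ on the real quadrics
\begin{equation}\label{s1}
Q(z)=\mathrm{const}.
\end{equation}

\head{4.2 \quad GROUPS $G_3(III)$, $G_3(IV)$, $G_3(VI_h)$, $G_3(VII_h)$}

\medskip\noindent
Here $\tau=1$ and $\chi_2=0$. Completing the square gives $Q=\frac12|z_2+\eta|^2+Q_1$, where
$$
\eta=i\chi_3z_1-i\chi_1z_3+b_0^2,\qquad Q_1=\tfrac12\Delta|z_1|^2-\tfrac12|\eta|^2+\RE(z_1\bar b_0^1+z_3\bar b_0^3).
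$$
Neither $\eta$ nor $Q_1$ contains $z_2$.

Variant 1: $z_1=\mathrm{const}$. Equation \eqref{main} reduces to \eqref{s1}.

Variant 2: $\dot z_1\ne0$. Take $s(u)=Q(z(u))$ as a new real function. The equations $Q=s$ and $\RE(z_2\dot{\bar z}_1)=\dot s$ fix the modulus and the real part of $(z_2+\eta)\dot{\bar z}_1$. Hence
\begin{equation}\label{s2}
z_2=-\eta+\frac{R\pm i\sqrt{2(s-Q_1)|\dot z_1|^2-R^2}}{\dot{\bar z}_1},\qquad R=\dot s+\RE(\eta\dot{\bar z}_1).
\end{equation}
The functions $z_1,z_3,s$ are arbitrary, provided that the radicand is positive or identically zero.

\head{4.3 \quad GROUP $G_3(V)$}

\medskip\noindent
Put $\kappa=\frac12+i\chi_3$. The condition in \eqref{A} gives $b_0^3=0$. Since $d_\chi z=\kappa\,\theta^3\wedge z$, a constant shift of $z$ removes $b_0$. Then $Q=\RE(\overline{\kappa z_1}\,z_2)$. The equations $Q=s$ and $\RE(z_2\dot{\bar z}_1)=\dot s$ are real-linear in $z_2$, with determinant $D=\IM(\overline{\kappa z_1}\,\dot z_1)$. The function $z_3$ is always arbitrary.

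Variant 1: $D\ne0$. With arbitrary $z_1$ and real $s$,
\begin{equation}\label{s3}
z_2=i\,(\dot s\,\kappa z_1-s\dot z_1)/D .
\end{equation}

Variant 2: $D\equiv0$, $z_1\ne0$. Then $\dot z_1=\dot r\kappa z_1$ for a real function $r$, and $\dot s=\dot rs$. Hence
\begin{equation}\label{s4}
z_1=c_1e^{\kappa r},\qquad z_2=(c_2e^{r}+i\psi)/\overline{\kappa z_1},
\end{equation}
where $c_1\in\mathbb C\setminus\{0\}$, $c_2\in\mathbb R$, and $r(u),\psi(u)$ are arbitrary real functions.

Variant 3: $z_1\equiv0$, and $z_2$ is arbitrary.

\head{4.4 \quad COMPARISON WITH THE EARLIER LISTS}

\medskip\noindent
The fields of \cite{O1,O2,O3} are those of Option {\bf A} with $\chi=0$ and $\RE b_0=0$. Their potential is $\RE z$. The metrics of \cite{O1} are of the form \eqref{gN} with $\nu=0$, up to a conformal factor. Those of \cite{O2,O3} satisfy $\det(1+U)\equiv0$. The following solutions lie outside these lists and are not duality rotations of solutions in them.

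1. All solutions with $\chi\ne0$. Every closed $\chi$ occurs, in every Petrov space with non-null orbits. Indeed, the linear system $\dot b=d_\chi(i\mathsf Nb)$ preserves the single linear constraint $d_\chi b=0$ on $b\in\mathbb C^3$.

2. Invariant fields of which no duality rotation has an invariant potential. An example is type $I$ with $\chi=0$, $b_0=\Sigma_1+i\Sigma_2$ and $\RE z_1+\IM z_2=\mathrm{const}$.

3. Option {\bf B} with non-constant $\varphi$. It occurs even for $G_3(VIII)$, which has no closed $\chi\neq0$: take for $\vartheta$ a form annihilating a two-dimensional subalgebra.

For $G_3(IX)$ there is neither such a subalgebra nor a closed $\chi\ne0$. For this group, invariance of $T$ therefore implies invariance of $F$.

\section{EINSTEIN--MAXWELL EQUATIONS IN NULL PETROV SPACES}

Let $(g,F)$ be a solution of \eqref{max} and of
\begin{equation}\label{ein}
R_{ij}=\Lambda g_{ij}+T_{ij}
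\end{equation}
on a connected manifold. Let $\mathfrak k$ be a Lie algebra of Killing fields, of any dimension, whose values span a null hyperplane at each point. The orbits are then null hypersurfaces $u=\mathrm{const}$, and invariant scalars depend on $u$ alone. By \eqref{ein}, $T$ is invariant. Nothing more is assumed about $F$. We identify vectors and covectors by means of $g$.

\head{5.1 \quad EQUATIONS ON THE SPACE OF GENERATORS}

\medskip\noindent
The field $k=du$ is invariant, null, geodesic and tangent to the orbits. Hence $k(\dv k)=0$, and the Raychaudhuri equation becomes
$$
\nabla_ik_j\nabla^ik^j+T(k,k)=0 .
$$
The first term is the squared norm of $\nabla k$ on the Euclidean plane $k^\perp/k$. The second is the squared norm of $\iota_k\F\in k^\perp$. So both vanish. (This first step is the known reduction to Kundt's class; see \cite{St}, \S 24.2.) Therefore
\begin{equation}\label{om}
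\nabla k=k\otimes\omega+\omega\otimes k,\qquad \omega(k)=0,
\end{equation}
for a unique, and hence invariant, 1-form $\omega$. Moreover, in a null coframe $(k,l,\mu,\bar\mu)$ with $g(k,l)=g(\mu,\bar\mu)=1$ and $k\wedge\mu$ self-dual,
\begin{equation}\label{Fk}
\F=\Phi\,(k\wedge l+\mu\wedge\bar\mu)+f\,k\wedge\mu .
\end{equation}
It follows that $T(k,\cdot)=-|\Phi|^2k$ and that $T=|\Phi|^2g$ on $k^\perp$. In particular $|\Phi|$ is invariant.

Differentiating \eqref{om} gives
\begin{equation}\label{ricid}
R_{ijrs}k^s=[\nabla_i,\nabla_j]k_r=k_j\nabla_i\omega_r-k_i\nabla_j\omega_r+(k_i\omega_j-k_j\omega_i)\omega_r+k_r(d\omega)_{ij}.
\end{equation}
Contract $i$ with $r$ and use $k^r\nabla_j\omega_r=-|\omega|^2k_j$. This gives
\begin{equation}\label{Rk}
(\Lambda-|\Phi|^2)\,k=(\dv\omega)\,k+\iota_kd\omega .
\end{equation}
Let $S$ be the surface of null generators of one orbit. By \eqref{om} and \eqref{Rk}, the restrictions of $g$ and $\omega$ to the orbit descend to a Riemannian metric $q$ and a 1-form on $S$. The algebra $\mathfrak k$ acts transitively on $S$ and preserves both.

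Let $D$ and $K$ be the connection and the Gaussian curvature of $q$. The orbit is totally geodesic, and its connection projects to $D$. For $X,Y$ orthogonal to $k$ and $l$ we therefore have
$$
\Ric(X,Y)=Kq(X,Y)+R(l,X,k,Y)+R(l,Y,k,X).
$$
By \eqref{ricid}, $R(l,X,k,Y)=(D_X\omega)(Y)-\omega(X)\omega(Y)$. Hence
\begin{equation}\label{hor}
Kq+2\operatorname{Sym}D\omega-2\,\omega\otimes\omega=(\Lambda+|\Phi|^2)\,q .
\end{equation}

Next, $d\F=0$ and $\iota_k\F=-\Phi k$ give $L_k\F=k\wedge d\Phi$. By \eqref{om} this is the same as
$$
\nabla_k\F=k\wedge(d\Phi-\Phi\omega-\iota_\omega\F).
$$
The left side is self-dual, so the bracket lies in the span of $k$ and $\mu$. By \eqref{Fk}, $\iota_\mu\F\equiv-\Phi\mu$ and $\iota_{\bar\mu}\F\equiv\Phi\bar\mu$ modulo $k$. Thus $\Phi$ descends to $S$. In the complex structure in which $\mu$ has type $(1,0)$, it satisfies
\begin{equation}\label{CR}
\bar\partial\Phi=2\Phi\,\omega^{0,1}.
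\end{equation}
The invariant $m=|\omega|$ does not depend on the choice of the parameter $u$. There are two cases.

\head{5.2 \quad THE CASE $m\ne0$}

\medskip\noindent
Complete $e^1=\omega/m$ to an orthonormal coframe $e^1,e^2$ on $S$. This coframe is invariant, so $de^p=a_p\,e^1\wedge e^2$ with $a_1,a_2$ constant on $S$. Then
$$
K=-a_1^2-a_2^2,\qquad D\omega=m(a_1e^1+a_2e^2)\otimes e^2 .
$$
Equation \eqref{hor} gives $a_1=0$, $a_2=-m$ and $\Lambda+|\Phi|^2=-3m^2$. So there are coordinates on $S$ in which
$$
e^1=\frac{dy}{my},\qquad e^2=\frac{dx}{my},\qquad \omega=d\ln y .
$$
By \eqref{CR}, $\Phi/y^2$ is holomorphic, while $|\Phi|$ is constant on $S$. If $\Phi\ne0$, then $\ln y$ would be harmonic, which is false. Hence
$$
\Phi=0,\qquad \Lambda=-3m^2 .
$$
By continuity, if $m\neq0$ at one point, then $m$ is the same constant everywhere. We rescale so that $m=1$.

Choose $x,y$ smoothly in $u$, and choose $v$ so that $k=y^2\partial_v$. Then
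\begin{equation}\label{ghat}
g=y^{-2}\hat g,\qquad \hat g=2du\,(dv+W_1dx+W_2dy)+H\,du^2+dx^2+dy^2 .
\end{equation}
From $\nabla k=\frac12L_kg$ we find
$$
\omega=\frac{dy}y+\tfrac12(\partial_vW_1\,dx+\partial_vW_2\,dy)+\xi\,du,\qquad \xi=\tfrac14H_v .
$$
On the orbits $\omega=dy/y$, so $W_1,W_2$ do not depend on $v$. Put $J=\partial_xW_2-\partial_yW_1$. The Hessian of $y$ for $\hat g$ has only two non-zero components, the $uu$ component and $\hat\nabla_u\hat\nabla_xy=-J/2$. The conformal transformation formulas give
\begin{align}
\Ric+3g&=\widehat{\Ric}+2y^{-1}\hat\nabla\hat\nabla y,\label{conf}\\
P:=\nabla\omega+g-\omega\otimes\omega&=y^{-1}\hat\nabla\hat\nabla y+d\xi\otimes du+\xi^2du\otimes du .\label{P}
\end{align}
The tensor $P$ is invariant. For $X$ tangent to an orbit, $P(\cdot,X)=-\frac12J\,e^2(X)\,k$. Hence $J=J(u)$.

For any metric $\hat g$ of the form \eqref{ghat} with $W_p$ independent of $v$,
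\begin{equation}\label{walk}
\hat R_{uv}=\tfrac12H_{vv},\qquad \hat R_{ux}=\tfrac12(H_{vx}+J_y),\qquad \hat R_{uy}=\tfrac12(H_{vy}-J_x).
\end{equation}
Since $\Phi=0$, the left side of \eqref{conf} is proportional to $du^2$. Therefore
$$
H_{vv}=0,\qquad H_{vx}=2J/y,\qquad H_{vy}=0 .
$$
The last two equations are compatible only if $J=0$. So a shift of $v$ removes $W_1,W_2$, and $H_v=2a(u)$. The substitution $d\tilde u=e^{-\int a\,du}du$, $\tilde v=e^{\int a\,du}v$ makes $H$ independent of $v$. We drop the tildes and take $k=du$ for the new $u$.

Now $\omega=dy/y$ and $P=(H_y/2y)\,du^2$. Invariance of $P$ gives $H_y=2A(u)y$.

Put $w=x+iy$, reflecting $x$ if necessary. By \eqref{Fk} and $d\F=0$ we have $\F=f(u,w)\,du\wedge dw$ with $f$ holomorphic in $w$. Then $T=2y^2|f|^2du^2$, so $y|f|$ depends on $u$ alone. As $\ln y$ is not harmonic, $f=0$. Thus $F=0$.

The $uu$ component of \eqref{conf} now reads $H_{xx}+H_{yy}=2H_y/y$, so $H_{xx}=2A$. Hence $H=A(u)(x^2+y^2)$ up to terms of degree at most one in $x$. These are removed by a translation of $x$ depending on $u$ and a shift of $v$. The Weyl tensor of $\hat g$ is given by the trace-free Hessian of $H$ in $x,y$, so it vanishes. A conformally flat Einstein metric has constant curvature. The space is therefore anti-de Sitter:
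\begin{equation}\label{ads}
g=\frac{3}{|\Lambda|y^2}\Big(2du\,dv+A(u)(x^2+y^2)du^2+dx^2+dy^2\Big),\qquad F=0 .
\end{equation}

\head{5.3 \quad THE CASE $m\equiv0$}

\medskip\noindent
Now $\omega$ is a function of $u$ times $k$, and a change of the parameter $u$ makes $k$ parallel. Equations \eqref{Rk} and \eqref{hor} give $|\Phi|^2=\Lambda$ and $K=2\Lambda$. In particular $\Lambda\ge0$.

\medskip
Variant 1: $\Lambda=0$. Then $\Phi=0$ and $S$ is flat. The metric has the form $\hat g$ of \eqref{ghat}, with all coefficients independent of $v$. By \eqref{walk}, $J=J(u)$. A rotation of $(x,y)$ depending on $u$ and a shift of $v$ then remove $W_1,W_2$.

For $X,Y$ tangent to an orbit, $R(X,l,Y,l)$ does not depend on the choice of $l$ and equals $-\frac12$ times the Hessian of $H$. This Hessian is therefore invariant, so $H_{w\bar w}$ and $|H_{ww}|$ depend on $u$ alone. It follows that $H_{ww}$ is holomorphic in $w$ with constant modulus, and so is independent of $w$. In the same way $\F=f\,du\wedge dw$, with $f$ holomorphic of constant modulus, so $f=f(u)$. Removing the linear terms of $H$ and imposing $R_{uu}=2|f|^2$, we get the plane waves
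\begin{equation}\label{pw}
\begin{gathered}
g=2du\,dv+\big(\RE(h(u)w^2)-|f(u)|^2|w|^2\big)du^2+dw\,d\bar w,\\
F=\RE(f(u)\,du\wedge dw).
\end{gathered}
\end{equation}

\medskip
Variant 2: $\Lambda>0$. The field is non-null, so we can choose $l$ to make $f=0$ in \eqref{Fk}. Then
$$
\Ric=2\Lambda\,(g-k\otimes l-l\otimes k),
$$
and $l$ is invariant. The contracted Bianchi identity gives $\nabla_kl+(\dv l)k=0$. Its scalar product with $l$ gives $\dv l=0$.

The parallel field $k$ is a Killing field, and we add it to $\mathfrak k$. The surface $S$ has constant positive curvature, and $\mathfrak{so}(3)$ has no two-dimensional subalgebra. So $\mathfrak k$ induces all of $\mathfrak{so}(3)$ on $S$. Given a point, take an element of $\mathfrak k$ that rotates $S$ about the image of this point, and subtract a constant multiple of $k$. The result is a Killing field that vanishes at the point, preserves $k$ and $l$, and rotates the plane $E$ orthogonal to them.

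The map $Y\mapsto\nabla_Yl$ takes values in $E$ and commutes with this rotation. It therefore vanishes on $k$ and $l$. Being trace-free, it acts on $E$ as $\beta$ times the rotation through a right angle, for some function $\beta$. The Raychaudhuri equation for $l$ gives $2\beta^2=\Ric(l,l)=0$. So $l$ is parallel too, and the metric is a product. The form $k\wedge l+\mu\wedge\bar\mu$ is parallel and non-degenerate, so $d\F=0$ makes $\Phi$ constant. We obtain the solution of Pleba\'nski and Hacyan \cite{PH}:
\begin{equation}\label{ph}
g=2du\,dv+q,\qquad F=\sqrt\Lambda\,(\cos\gamma\;du\wedge dv+\sin\gamma\;\mathrm{vol}_q).
\end{equation}
Here $q$ is the round metric of curvature $2\Lambda$ and $\gamma$ is a constant.

\head{5.4 \quad THE BIANCHI TYPES}

\medskip\noindent
Suppose now that $\dim\mathfrak k=3$. For a plane wave with $H=H_{pq}(u)x^px^q$, the Killing fields that annihilate $u$ are the combinations with constant coefficients of
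$$
\partial_v,\qquad Z_\eta=\eta^p\partial_p-\dot\eta^px^p\partial_v\quad(\ddot\eta^p=H_{pq}\eta^q),\qquad L=x\partial_y-y\partial_x .
$$
The field $L$ is present only if $H_{pq}$ is proportional to $\delta_{pq}$. The other fields form a Heisenberg algebra with centre $\partial_v$.

\medskip
\emph{$\Lambda=0$.} If no element of $\mathfrak k$ contains $L$, then $\mathfrak k$ is nilpotent, of type $I$ or $II$. Otherwise the elements without $L$ form a two-dimensional Abelian ideal. By transitivity this ideal induces a non-zero space of translations of $S$. That space is invariant under rotation, so it is the whole plane, and $\mathfrak k$ has type $VII_0$.

All three types occur. For $I$ and $II$, take $\partial_v$ and two fields $Z_\eta$ with independent $\eta$, commuting or not. For $VII_0$, take $h=0$, the field $L+\partial_v$, and the two fields $Z_\eta$ with $\eta=(\eta_0,0)$ and $\eta=(0,\eta_0)$, where $\ddot\eta_0=-|f|^2\eta_0$ and $\eta_0\neq0$.

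\medskip
\emph{$\Lambda<0$.} The form $\omega=d\ln y$ is closed and invariant, so $\delta(X)=X\ln y$ is constant for each $X\in\mathfrak k$. Put $\mathcal D=x\partial_x+y\partial_y+2v\partial_v$. Then $X-\delta(X)\mathcal D$ is a Killing field of $\hat g$ that annihilates $u$ and $y$. It thus belongs to the three-dimensional Heisenberg algebra spanned by $\partial_v$ and the $Z_\eta$ with $\eta$ directed along $x$.

By transitivity $\delta\ne0$. So $\ker\delta$ is a two-dimensional subalgebra of this Heisenberg algebra, and it contains $\partial_v$. Since $[\mathcal D,\partial_v]=-2\partial_v$ and $[\mathcal D,Z_\eta]=-Z_\eta$, the algebra $\mathfrak k$ has type $VI_h$ with eigenvalues in the ratio $2:1$. In table \eqref{tab} this is $\Delta=2/9$. It is realized by $\partial_v,\partial_x,\mathcal D$ with $A=0$.

\medskip
\emph{$\Lambda>0$.} The algebra $\mathfrak k$ maps onto $\mathfrak{so}(3)$, so it is isomorphic to $\mathfrak{so}(3)$. Its projection to the solvable isometry algebra of $\mathbb R^{1,1}$ is then zero, and its orbits are two-dimensional. So this case is impossible. The space \eqref{ph} does have null orbits for the four-dimensional algebra $\mathfrak{so}(3)\oplus\mathbb R\partial_v$.

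\section{LIST OF RESULTS}

\head{6.1 \quad SOLUTIONS OF THE MAXWELL VACUUM EQUATIONS}

\medskip\noindent
Lemmas 1--3 and Section 4 prove the following.

\head{THEOREM 1.} \emph{Choose a group from table \eqref{tab} and a form $\F=e^{i\varphi}\F_0$ from the following list, such that $\RE\F_0$ and $\IM\F_0$ are linearly independent.}

\medskip\noindent
{\bf 1.} \emph{Types $I$, $II$, $VI_0$, $VII_0$, $VIII$, $IX$: the form \eqref{A}, with $z(u)$ on a quadric \eqref{s1}.}

\medskip\noindent
{\bf 2.} \emph{Types $III$, $IV$, $VI_h$, $VII_h$: the form \eqref{A}, either with \eqref{s2}, or with $z_1=\mathrm{const}$ and \eqref{s1}.}

\medskip\noindent
{\bf 3.} \emph{Type $V$: the form \eqref{A} with $b_0=0$, and with \eqref{s3}, \eqref{s4} or $z_1=0$.}

\medskip\noindent
{\bf 4.} \emph{Types $I$--$VIII$: the null fields \eqref{B}.}

\medskip\noindent
\emph{Let $g$ be given by \eqref{urb} and \eqref{U}, with arbitrary functions $U'(u)$ and $\Omega(u)$ satisfying the conditions stated there. Then $g$ is an invariant Lorentz metric, and $F=\RE\F$ solves the Maxwell vacuum equations and has an invariant energy--momentum tensor. The orbits are null exactly where $\det(1+U)=0$. Elsewhere $g$ is conformal to the metric given by \eqref{gN} and \eqref{N}.}

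\emph{Conversely, every nowhere vanishing Maxwell field with invariant energy--momentum tensor in a Petrov space is obtained in this way, together with its metric, near each orbit of an open dense set.}

\medskip
The data in this list are not claimed to be pairwise inequivalent. The admissible transformations act on them, and item 4 overlaps items 1--3.

\head{6.2 \quad SOLUTIONS OF THE EINSTEIN--MAXWELL EQUATIONS}

\medskip\noindent
Section 5 proves the following.

\head{THEOREM 2.} \emph{Let an Einstein--Maxwell space with cosmological constant $\Lambda$ admit an algebra of Killing fields whose orbits are null hypersurfaces. Near every point it is the solution shown in the table, and each of these solutions admits such an algebra. The last column lists exactly the Bianchi types of the three-dimensional algebras with such orbits.}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\Lambda$ & solution & simply transitive groups\\
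\hline
$\Lambda=0$ & plane wave \eqref{pw} & $I$, $II$, and $VII_0$ when $h=0$\\
\hline
$\Lambda<0$ & anti-de Sitter space \eqref{ads}, $F=0$ & $VI_h$ with $\Delta=2/9$\\
\hline
$\Lambda>0$ & $\mathbb R^{1,1}\times S^2$ with the field \eqref{ph} & none\\
\hline
\end{tabular}
\end{center}

\noindent
\emph{In particular, a null Petrov space of electrovacuum with $F\not\equiv0$ has $\Lambda=0$. No null Petrov space of type $III$, $IV$, $V$, $VI_0$, $VII_h$ $(h\ne0)$, $VIII$ or $IX$ satisfies the Einstein--Maxwell equations, for any $\Lambda$.}

\medskip
The three solutions themselves are well known, and no novelty is claimed for the appearance of plane waves at $\Lambda=0$ (see \cite{LR,Kr,St}). The contribution of Theorem 2 is the completeness of the list for every $\Lambda$, with no symmetry imposed on $F$, and the resulting list of groups.

\section{CONCLUSION}

Theorem 1 replaces the separate lists for non-null and null Petrov spaces by one construction. It also enlarges them to all fields with invariant energy--momentum tensor, a class that contains every possible source of an electrovacuum Petrov space. For null orbits, Theorem 2 selects from this class all the solutions of the Einstein--Maxwell equations. For non-null orbits and non-Abelian groups the corresponding selection is not carried out here. Item 4 of Theorem 1 and the fields with $\chi\neq0$ or without an invariant potential will have to be taken into account in any solution of that problem.

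\end{document}
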